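\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Dense Maximal Ideals]{Dense Maximal Ideals in $C^*$-Algebras: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 16D25, 46L35}
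\keywords{Maximal ideal, AF algebra, dimension function, Goodearl algebra}

\begin{document}

\begin{abstract}
Liu and Ma recently answered a question of Ozawa by constructing a separable simple AF algebra with a dense maximal algebraic ideal. They also proved that such ideals cannot occur under quasitracial comparison when the finite-scale face is closed. We give short, self-contained proofs of both theorems. Our AF algebra is built from a tree of projections. One explicit family of partial isometries performs all the required factorizations, and no $K$-theory or comparison is used. Our proof of the nonexistence theorem needs neither generalized singular functions nor the structure theory of semiprime ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By an \emph{ideal} of a $C^*$-algebra $A$ we mean a complex-linear two-sided ideal, closed or not. A \emph{maximal ideal} is a nonzero ideal that is maximal among the ideals different from $A$. Since the closure of an ideal is again an ideal, a maximal ideal is either closed or dense. The dense case does not occur in unital or in commutative $C^*$-algebras. Gardella and Thiel \cite{GT} showed that every ideal $I\neq A$ lies in a prime ideal, and Gardella, Kitamura, and Thiel \cite{GKT} determined the structure of semiprime ideals, a class which includes the maximal ones. These results left open the following problem, recorded in \cite[Question~2.8]{GT}.

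\begin{question}[Ozawa]\label{q:ozawa}
Must a maximal ideal of a $C^*$-algebra be closed?
\end{question}

The question was settled by Liu and Ma \cite{LM}, who proved two main theorems. The purpose of this paper is to give simpler proofs of both, under the same hypotheses. The first theorem gives a positive answer for a large class of algebras.

\medskip
\noindent\textbf{Main theorem A} (Theorem~\ref{thm:A} and Corollary~\ref{cor:A}).
\emph{Let $(T,(p_i),\rho)$ be an admissible triple for $A$, as in Definition~\ref{def:triple}, whose finite-scale face $F$ is closed in $T$. Then no maximal ideal of $A$ is dense. If $A$ is moreover simple, it has no maximal ideal at all.}
\medskip

The proof in \cite[Sections~3 and~4]{LM} develops a quasitracial version of the generalized singular numbers of Fack and Kosaki \cite{FK}. It derives an operator inequality for a class of regular diagonal elements, and converts that inequality into membership in an ideal by means of \cite{GKT}. We keep the plan of Liu and Ma: choose a slowly decreasing diagonal element $a$, estimate ranks, and place projections one at a time under spectral cutdowns. The difference is that we arrange from the start that it suffices to put $a^4$ in the ideal. This leaves enough room to write the required factorization as a product involving two absolutely convergent series, and a single rank inequality replaces the singular number calculus. Playing an element against one of its roots is an old device in the commutative case; see, for instance, \cite{Barnes}.

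The second theorem shows that the answer to Question~\ref{q:ozawa} is negative in general.

\medskip
\noindent\textbf{Main theorem B} (Theorem~\ref{thm:B}).
\emph{Some separable simple nonunital AF algebra has a nonzero proper dense maximal ideal.}
\medskip

As in \cite[Section~7]{LM}, we find a dense ideal $I\ne A$ and an element $h$ that generates $A$ modulo $I$. From that paper we also take the reduction to diagonal elements, and the idea of separating $h$ from $I$ by traces attached to very sparse subsets of $\mathbb N$. Liu and Ma obtain their algebra from the Effros--Handelman--Shen theorem \cite{EHS}. For each diagonal element they then choose subprojections by $K$-theory, bound their total rank, pack them by comparison, and apply a spectral factorization lemma.

We replace all of these steps by one observation. Suppose that the diagonal projections are indexed by an infinitely branching tree, and that the children of each vertex fit orthogonally under their parent. If a family of weights tends to zero, then at all but finitely many children of a given vertex it is below the weight of $h$ at that vertex. Moving children to their parents therefore factors any diagonal element through $h$, up to an error supported on finitely many children of each vertex. Some infinite branch avoids the error. For a trace concentrated near that branch, the error has finite rank while $h$ has infinite rank. Simplicity is supplied separately, by Goodearl's method of point evaluations \cite{Goodearl}. If that step is omitted, the same proof gives a type~I counterexample (Remark~\ref{rem:typeI}).

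\subsection*{Outline of the paper}
Section~\ref{sec:prelim} recalls standard properties of dimension functions and proves three elementary lemmas. Main theorem~A is proved in Section~\ref{sec:A} and Main theorem~B in Section~\ref{sec:B}. These two sections are independent, and no result of \cite{LM} is assumed.

\section{Preliminaries}\label{sec:prelim}

We write $A^\sim$ for the unitization of $A$ and $\mathbb N=\{1,2,\dots\}$. A family of scalars is \emph{null} if, for each $\varepsilon>0$, only finitely many of its members exceed $\varepsilon$ in modulus.

\subsection{Cuntz comparison}
For positive $a$ and $b$, the relation $a\precsim b$ means that $r_n^*br_n\to a$ for some sequence $(r_n)$. We use the standard facts that $0\le a\le b$ implies $a\precsim b$, that $a+b\precsim a\oplus b$, and that $a$ and $a^2$ are Cuntz equivalent; see \cite{Rordam}.

Let $\tau$ be a lower semicontinuous $2$-quasitrace on $A$, for example a lower semicontinuous trace. Extend it to matrices without normalizing, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for positive $a$. Then $d_\tau$ is monotone for $\precsim$, additive on orthogonal sums, equal to $\tau$ on projections, and satisfies $d_\tau(a)=\sup_{\varepsilon>0}d_\tau((a-\varepsilon)_+)$; see \cite{BH} and \cite[Section~4]{ERS}. For arbitrary $x$ we set $d_\tau(x)=d_\tau(x^*x)$, which agrees with the previous definition when $x\geq0$. Since $(x+y)^*(x+y)\le2x^*x+2y^*y$ and $(uxv)^*(uxv)\precsim x^*x$, we have
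\begin{equation}\label{eq:rank}
 d_\tau(x+y)\le d_\tau(x)+d_\tau(y),\qquad d_\tau(uxv)\le d_\tau(x)
\end{equation}
for $x,y\in M_m(A)$ and $u,v\in M_m(A^\sim)$. For orthogonal projections $q_i$ and a null family $\gamma_i>0$, the properties above also give
\begin{equation}\label{eq:diagonal-rank}
 d_\tau\Bigl(\sum_i\gamma_iq_i\Bigr)=\sum_i\tau(q_i).
\end{equation}

The next fact is well known.

\begin{lemma}\label{lem:lift}
If $p\in A$ is a projection, $c\in A_+$, and $p\precsim c$, then some $u\in A$ satisfies $u^*u=p$ and $uu^*\in\overline{cAc}$.
\end{lemma}

\begin{proof}
Choose $r$ with $\|r^*cr-p\|<1$. Then $e=pr^*crp$ is invertible in $pAp$, and we take $u=c^{1/2}rpe^{-1/2}$.
\end{proof}

\subsection{Algebraic ideals}
Let $\Id(h)=\operatorname{span}A^\sim hA^\sim$ be the ideal generated by $h$. A dense ideal $I$ contains every projection $p\in A$: if $z\in I$ and $\|z-p\|<1$, then $pzp$ is invertible in $pAp$. The following two lemmas appear, in slightly different forms, in \cite[Section~7]{LM}. The second is a special case of Cohen's factorization argument.

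\begin{lemma}\label{lem:zorn}
A $C^*$-algebra $A$ has a dense maximal ideal if and only if $A=I+\Id(h)$ for some dense ideal $I\ne A$ and some $h\in A$.
\end{lemma}

\begin{proof}
If $I$ is a dense maximal ideal, any $h\notin I$ will do. Conversely, given $I$ and $h$, we have $h\notin I$. By Zorn's lemma, there is an ideal $M$ that is maximal among those containing $I$ and omitting $h$. It is dense, hence nonzero. Any strictly larger ideal contains $I$ and $h$, and so equals $A$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $0=P_0\le P_1\le\cdots$ be an approximate identity of projections for $A$, and put
\begin{equation}\label{eq:a}
 Q_n=P_n-P_{n-1},\qquad a=\sum_{n\ge1}2^{-n}Q_n .
\end{equation}
If $y\in A$ and $\|y(1-P_n)\|\le32^{-n}$ for all $n\ge1$, then $y\in Aa^4$.
\end{lemma}

\begin{proof}
The series $y'=\sum_n16^nyQ_n$ converges absolutely, and $y'a^4=\lim_nyP_n=y$.
\end{proof}

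\section{Closed finite-scale faces}\label{sec:A}

In this section $A$ is nonunital and has an approximate identity of projections $0=p_0<p_1<p_2<\cdots$. We put $q_i=p_i-p_{i-1}$ and identify $A$ with the upper left corner of $M_m(A)$. The following is the \emph{admissible compact quasitracial triple set} of \cite[Definition~4.1]{LM}.

\begin{definition}\label{def:triple}
Let $\rho\ge0$. We call $(T,(p_i),\rho)$ an \emph{admissible triple} for $A$ if the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $T$ is a nonempty convex set of densely finite lower semicontinuous $2$-quasitraces with $\tau(p_1)=1$. It carries a compact Hausdorff topology in which every map $\tau\mapsto\tau(p_i)$ is finite and continuous.
\item If $i,m\geq1$, $c\in M_m(A)_+$, and $\tau(q_i)+\rho<d_\tau(c)$ for all $\tau\in T$, then $q_i\precsim c$.
\end{enumerate}
The \emph{scale} of $\tau$ is $S(\tau)=\sup_i\tau(p_i)$, and the \emph{finite-scale face} is $F=\{\tau\in T:S(\tau)<\infty\}$.
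\end{definition}

Fix an admissible triple. Closedness of $F$ enters only through the next lemma, whose proof follows \cite[Lemmas~4.2 and~4.4]{LM}.

\begin{lemma}\label{lem:growth}
If $F$ is closed, there is $R>0$ with the following property. Given $i,n\ge1$, all sufficiently large $j$ satisfy
\[
 \tau(p_i)\ge R\quad\Longrightarrow\quad\tau(p_j)\ge n\,\tau(p_i)\qquad(\tau\in T).
\]
\end{lemma}

\begin{proof}
Suppose there were $\tau_l\in F$ with $S(\tau_l)>4^l$ for all $l$. The convex combinations $\sum_{l\le N}2^{-l}\tau_l+2^{-N}\tau_1$ would have a cluster point $\sigma$ in the compact set $F$. Then $\sigma(p_i)\ge2^{-l}\tau_l(p_i)$ for all $i$ and $l$, which forces $S(\sigma)=\infty$, a contradiction. So there is $R>0$ with $S<R$ on $F$.

The compact set $\{\tau:\tau(p_i)\ge R\}$ is disjoint from $F$. It is therefore covered by the open sets $\{\tau:\tau(p_j)>n\,\tau(p_i)\}$, which increase with $j$, and so it lies in one of them.
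\end{proof}

For the rest of the section, put
\[
 \delta_n=4^{-n-2},\qquad g_n(t)=\frac1{\max\{t,\delta_n\}}\quad(t\ge0).
\]

\begin{lemma}\label{lem:packing}
Let $0=P_0<P_1<\cdots$ be a subsequence of $(p_i)$, and define $Q_n$ and $a$ by \eqref{eq:a}. Suppose that $c\in M_m(A)_+$ satisfies
\begin{equation}\label{eq:room}
 \tau(P_n)+\rho<d_\tau\bigl((c-\delta_n)_+\bigr)\qquad(n\ge1,\ \tau\in T).
\end{equation}
Then $a^4=x^*cy$ for some $x,y\in M_m(A)$.
\end{lemma}

\begin{proof}
Put $c_n=(c-\delta_n)_+$. The hereditary subalgebras $H_n=\overline{c_nM_m(A)c_n}$ increase with $n$. We choose partial isometries $u_i$ with mutually orthogonal ranges such that $u_i^*u_i=q_i$, and $u_iu_i^*\in H_n$ when $q_i\le Q_n$.

Suppose that $u_j$ has been chosen for $j<i$, and let $q_i\le Q_n$. The projection $f=\sum_{j<i}u_ju_j^*$ lies in $H_n$ and is equivalent to $p_{i-1}$. Let $c'=(1-f)c_n(1-f)\in H_n$. Applying \eqref{eq:rank} to $c_n^{1/2}=c_n^{1/2}f+c_n^{1/2}(1-f)$ gives
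\[
 d_\tau(c_n)\le\tau(p_{i-1})+d_\tau(c').
\]
Since $p_i\le P_n$, it follows from \eqref{eq:room} that $\tau(q_i)+\rho<d_\tau(c')$ for all $\tau\in T$. Hence $q_i\precsim c'$, and Lemma~\ref{lem:lift} provides $u_i$. Its range projection lies in $H_n$ and is orthogonal to $f$, as required.

Let $U_n=\sum_{q_i\le Q_n}u_i$. Then $U_n^*U_n=Q_n$, and $U_l^*U_n=0$ for $l\ne n$. Also $cg_n(c)U_n=U_n$, because $cg_n(c)$ acts as the identity on $H_n$. As $\|g_n(c)\|\le4^{n+2}$, the series
\[
 x=\sum_n2^{-n}U_n,\qquad y=\sum_n8^{-n}g_n(c)U_n
\]
converge absolutely, and $x^*cy=\sum_n16^{-n}Q_n=a^4$.
\end{proof}

\begin{theorem}\label{thm:A}
If $A$ has an admissible triple whose finite-scale face is closed, then no maximal ideal of $A$ is dense.
\end{theorem}

\begin{proof}
Let $A=I+\Id(h)$ with $I$ a dense ideal. By Lemma~\ref{lem:zorn}, it suffices to prove that $h\in I$. Take $R$ from Lemma~\ref{lem:growth}, and choose a subsequence $0=P_0<P_1<\cdots$ of $(p_i)$ such that, for all $n\ge1$, we have $\|h(1-P_n)\|\le32^{-n}$ and
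\begin{equation}\label{eq:growth}
 \tau(P_n)\ge R\quad\Longrightarrow\quad\tau(P_{n+1})\ge n\,\tau(P_n)\qquad(\tau\in T).
\end{equation}
Define $a$ by \eqref{eq:a}. Lemma~\ref{lem:factor} gives $h\in Aa^4$, so it is enough to show that $a^4\in I$. It also gives $A=I+\Id(a^4)$, so we can write
\[
 a=z+\sum_{j=1}^kx_ja^4y_j\qquad(z\in I,\ x_j,y_j\in A^\sim).
\]

Truncate the two parts of this sum by setting
\[
 z_n=z\,g_n(z^*z)\,(z^*z-\delta_n)_+,\qquad w_n=\sum_{j=1}^kx_ja^4P_ny_j .
\]
We have $\|z-z_n\|=\|\delta_nz\,g_n(z^*z)\|\le\delta_n^{1/2}=2^{-n-2}$ and $\|a^4(1-P_n)\|=16^{-n-1}$. Hence there is $N>k$ such that $\|a-z_n-w_n\|<2^{-n-1}$ for all $n\ge N$. Since $P_{n+1}aP_{n+1}\ge2^{-n-1}P_{n+1}$, the element $P_{n+1}(z_n+w_n)P_{n+1}$ is then invertible in $P_{n+1}AP_{n+1}$. By \eqref{eq:rank},
\begin{equation}\label{eq:key}
 \tau(P_{n+1})\le d_\tau(z_n+w_n)\le d_\tau\bigl((z^*z-\delta_n)_+\bigr)+k\,\tau(P_n)\qquad(n\ge N,\ \tau\in T).
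\end{equation}

If $n\ge N$ and $\tau(P_n)\ge R$, then \eqref{eq:growth} and \eqref{eq:key} give $\tau(P_n)\le d_\tau((z^*z-\delta_n)_+)$. In every other case, $\tau(P_n)$ is at most $L=R+\max_{\sigma\in T}\sigma(P_N)$. Choose an integer $t>L+\rho$ and let
\[
 c=\diag(z^*z,p_1,\dots,p_1)\in M_{t+1}(A)_+ .
\]
Then, for all $n\ge1$ and $\tau\in T$,
\[
 d_\tau\bigl((c-\delta_n)_+\bigr)=d_\tau\bigl((z^*z-\delta_n)_+\bigr)+t>\tau(P_n)+\rho .
\]
Lemma~\ref{lem:packing} gives $a^4=x^*cy$. All entries of $c$ lie in $I$, because $z\in I$ and $I$ is dense. Thus $a^4\in I$.
\end{proof}

\begin{corollary}\label{cor:A}
If $A$ is simple and satisfies the hypothesis of Theorem~\ref{thm:A}, then $A$ has no maximal ideals.
\end{corollary}

\begin{proof}
Every nonzero ideal of $A$ is dense.
\end{proof}

\section{A counterexample to Ozawa's question}\label{sec:B}

Let $X=\{0,1\}^{\mathbb N}$ be the Cantor space of subsets of $\mathbb N$, and let $V\subset X$ consist of the finite subsets. We make $V$ a tree with root $\varnothing$ by declaring a nonempty $s$ to be a \emph{child} of $s^-=s\setminus\{\max s\}$. We set $\max\varnothing=0$, and call $s\in V$ an \emph{initial segment} of $x\in X$ if $s=x\cap[1,\max s]$.

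Let $e_s\in C(X)$ be the indicator function of the clopen set of all $x$ having $s$ as an initial segment. Then $e_s\le e_{s^-}$, and $e_se_t=0$ when $s$ and $t$ are distinct children of the same vertex. Moreover,
\begin{equation}\label{eq:count}
 \sum_{s\in V}e_s(x)=|x|+1\in\mathbb N\cup\{\infty\}\qquad(x\in X).
\end{equation}
List $V$ as $s_1=\varnothing,s_2,s_3,\dots$ in order of nondecreasing maximum. Each set comes after its proper initial segments, so $|s_j|+1\le j$. Every tail of this list is dense in $X$.

We first embed $C(X)$ in a simple algebra in such a way that the point evaluations are only slightly disturbed. The inductive limit is of the kind introduced in \cite{Goodearl}.

\begin{lemma}\label{lem:goodearl}
There are a separable simple unital AF algebra $D\supseteq C(X)$, bounded positive traces $\tau_x$ on $D$ for $x\in X$, and numbers $\varepsilon_s\ge0$ such that
\begin{equation}\label{eq:traces}
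 \tau_x(e_s)=e_s(x)+\varepsilon_s\quad(x\in X,\ s\in V),\qquad\sum_{s\in V}\varepsilon_s\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $D_1=C(X)$ and $D_{n+1}=M_{2^n+2}(D_n)$. Each $D_n$ is the AF algebra of continuous functions from $X$ to a matrix algebra. Let $D$ be the limit under the unital embeddings
\[
 \varphi_n:D_n\to D_{n+1},\qquad
 \varphi_n(f)=\diag(\underbrace{f,\dots,f}_{2^n+1},f(s_n)),
\]
where $f(s_n)$ is regarded as a constant function. Then $D$ is separable, unital, and AF. A nonzero closed ideal of $D$ contains a nonzero $f\in D_n$ for some $n$, and $f(s_j)\ne0$ for some $j\ge n$. The image of $f$ in $D_{j+1}$ has the constant $f(s_j)$ as a diagonal block. So the ideal contains a nonzero constant matrix, and hence the unit. Thus $D$ is simple.

Writing $\tr$ for the normalized trace on matrices, define a positive trace of norm $2$ on $D_n$ by
\[
 \tau_{x,n}(f)=\frac{2^{n+1}}{2^n+2}\Bigl(\tr f(x)+\sum_{j\ge n}2^{-j}\tr f(s_j)\Bigr).
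\]
The last block of $\varphi_n(f)$ is constant, so
\[
 \tau_{x,n+1}(\varphi_n(f))
 =\frac{2^n+1}{2^n+2}\cdot\frac{2^{n+1}}{2^n+1}\Bigl(\tr f(x)+\sum_{j>n}2^{-j}\tr f(s_j)\Bigr)+\frac{2\tr f(s_n)}{2^n+2}
 =\tau_{x,n}(f).
\]
These traces therefore define a trace $\tau_x$ on $D$. Taking $n=1$ gives $\tau_x(e_s)=e_s(x)+\varepsilon_s$ with $\varepsilon_s=\sum_j2^{-j}e_s(s_j)$. By \eqref{eq:count}, $\sum_s\varepsilon_s\le\sum_jj2^{-j}=2$.
\end{proof}

Let $(\theta_{s,t})$ be the matrix units of $\K=\K(\ell^2(V))$. In $D\otimes\K$, put
\[
 q_s=e_s\otimes\theta_{s,s},\qquad p_n=q_{s_1}+\dots+q_{s_n},\qquad
 A=\overline{\bigcup_{n\ge1}p_n(D\otimes\K)p_n}.
\]
As a hereditary subalgebra of $D\otimes\K$, the algebra $A$ is separable, simple, and AF. It is nonunital, since $(p_n)$ is a strictly increasing approximate identity of projections. We write $d_x$ for the dimension function of the lower semicontinuous trace $\tau_x\otimes\Tr$ on $A$, so that $d_x(q_s)=\tau_x(e_s)$.

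For $s\ne\varnothing$, the partial isometry $v_s=e_s\otimes\theta_{s^-,s}\in A$ moves $q_s$ under its parent:
\begin{equation}\label{eq:moves}
 v_s^*v_s=q_s,\qquad v_sv_s^*\le q_{s^-},\qquad v_s^*v_t=0\quad(s\ne t).
\end{equation}
The last relation comes from the matrix units if $s^-\ne t^-$, and from $e_se_t=0$ if $s^-=t^-$. Finally, fix a null family $\lambda_s>0$, say $\lambda_s=2^{-\max s}$, and let
\[
 h=\sum_{s\in V}\lambda_sq_s\in A .
\]

\begin{definition}\label{def:thin}
A set $E\subseteq V$ is \emph{thin} if it contains only finitely many children of each vertex. For such a set, $X_E$ denotes the set of infinite $x\in X$ that have no nonempty initial segment in $E$.
\end{definition}

If $E$ and $E'$ are thin, then so is $E\cup E'$, and $X_{E\cup E'}=X_E\cap X_{E'}$. Each $X_E$ is nonempty: start at the root and repeatedly pass to a child outside $E$.

\begin{lemma}\label{lem:split}
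For every $y\in A$ there are a thin set $E$ and an element $b=\sum_{s\in E}\beta_sq_s$, with $(\beta_s)$ positive and null, such that $y\in Ab+\Id(h)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:factor}, applied to a suitable subsequence of $(p_n)$, gives $y\in Aa^4\subseteq Aa^2$, where $a=\sum_s\alpha_sq_s$ for a null family $\alpha_s>0$. Since this family is null, the set
\[
 E=\{\varnothing\}\cup\{s\ne\varnothing:\alpha_s>\lambda_{s^-}\}
\]
is thin. Define
\[
 w=\sum_{s\notin E}\alpha_s\lambda_{s^-}^{-1/2}\,v_s .
\]
The coefficient of $v_s$ is at most $\alpha_s^{1/2}$, and the $v_s$ have orthogonal initial projections and orthogonal range projections. So the sum converges in $A$. By \eqref{eq:moves} we have $hv_s=\lambda_{s^-}v_s$, and therefore $w^*hw=\sum_{s\notin E}\alpha_s^2q_s$. Thus $a^2=b+w^*hw$ with $b=\sum_{s\in E}\alpha_s^2q_s$.
\end{proof}

\begin{theorem}\label{thm:B}
The separable simple nonunital AF algebra $A$ has a nonzero proper dense maximal ideal.
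\end{theorem}

\begin{proof}
Let
\[
 I=\{y\in A:\text{there is a thin set }E\text{ such that }d_x(y)<\infty\text{ for all }x\in X_E\}.
\]
By \eqref{eq:rank} and the identity $X_{E\cup E'}=X_E\cap X_{E'}$, this is an ideal. It contains every $p_n$, so it is dense. For infinite $x$, formulas \eqref{eq:diagonal-rank}, \eqref{eq:count}, and \eqref{eq:traces} give
\[
 d_x(h)=\sum_{s\in V}\bigl(e_s(x)+\varepsilon_s\bigr)=\infty .
\]
Since no $X_E$ is empty, $h\notin I$.

Now let $y\in A$, and take $E$ and $b$ from Lemma~\ref{lem:split}. If $x\in X_E$, then $e_s(x)=0$ for every nonempty $s\in E$, so
\[
 d_x(b)=\sum_{s\in E}\bigl(e_s(x)+\varepsilon_s\bigr)\le1+2 .
\]
Hence $b\in I$, and $y\in I+\Id(h)$. Thus $A=I+\Id(h)$, and Lemma~\ref{lem:zorn} completes the proof.
\end{proof}

\begin{remark}\label{rem:typeI}
Simplicity of $D$ was used only to make $A$ simple. Condition \eqref{eq:traces} also holds for $D=C(X)$, with $\tau_x$ the evaluation at $x$ and $\varepsilon_s=0$. The proof above therefore shows that a hereditary subalgebra of $C(X,\K)$ has a dense maximal ideal. In particular, Question~\ref{q:ozawa} has a negative answer even for type~I AF algebras.
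\end{remark}

\begin{remark}\label{rem:face}
Like the example in \cite{LM}, the simple algebra $A$ has a finite-scale face that is dense and not closed. Identify the lower semicontinuous traces on $A$ normalized at $p_1$ with the tracial states of the full corner $p_1Ap_1\cong D$. By \eqref{eq:count} and \eqref{eq:traces}, the state $\tau_x/2$ has finite scale exactly when $x$ is finite. Its restriction to $D_n$ is within $2^{2-n}$ in norm of $f\mapsto\tr f(x)$. As $V$ is dense in $X$, the convex hull of $\{\tau_s/2:s\in V\}$ is weak$^*$ dense in the tracial state space. So the finite-scale face is dense, while it omits $\tau_x/2$ for infinite $x$.
\end{remark}

\end{document}
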